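\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\Z{{\mathbb Z}}
\def\DD{{\mathcal D}}
\def\NN{{\mathcal N}}
\def\ti{\tilde}
\def\ms{\medskip}
\def\no{\noindent}
\def\tsim{\overset{\scriptscriptstyle\mathbf T}{\sim}}
\def\tleq{\overset{\scriptscriptstyle\mathbf T}{\leqslant}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Toeplitz Equivalence: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Poltoratski says that two inner functions are Toeplitz equivalent exactly when multiplication by an outer function maps one of their model spaces onto the other. For meromorphic inner functions this amounts to equality of de Branges spaces as sets. We give a short proof which treats all inner functions at once and rests on one inner-outer factorization. The same factorization leads to a description of the Toeplitz order in terms of multipliers.
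\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\no Let $H^2$ be the Hardy space in the upper half-plane $\C_+$ and let $P_+$ be the orthogonal projection of $L^2(\R)$ onto $H^2$. A function $U\in L^\infty(\R)$ gives rise to the Toeplitz operator
$$T_Uf=P_+(Uf),\qquad f\in H^2.$$
When $I$ and $\theta$ are inner, $T_{\bar I\theta}$ has a non-trivial kernel precisely when $\theta$ divides a non-zero element of the model space $K_I=H^2\ominus IH^2$. Many completeness and spectral problems reduce to this condition, see \cite{MP}.

\ms\no In \cite{TO} A.~Poltoratski proposed to compare inner functions $I$ through the sets of all such divisors $\theta$. Inclusion of these sets is called Toeplitz order (TO) and their equality is called Toeplitz equivalence (TE); see also \cite[Lecture 13]{Lectures}. The central result of \cite{TO} is that the divisors determine the space: $I$ and $J$ are equivalent iff an explicit outer function multiplies $K_I$ onto $K_J$. It is stated there in two forms, for de Branges spaces (Section 7.5) and for general model spaces (Section 7.6).

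\ms\no The only earlier proof known to us is the original one. It starts with de Branges spaces and develops the notions of total inner components and base elements, the maximal members of the set of divisors. Functions corresponding to base elements are shown to lie in both spaces. They are recognized by their asymptotics along the imaginary axis, a density argument produces one such function $H$, and any other function $F$ is reached through the sum $F+H$. For inner functions which are not meromorphic, \cite{TO} appeals to a limiting argument and leaves it to the reader.

\ms\no The goal of this note is to prove both forms without these steps. We keep the idea of combining a given $f\in K_I$ with a fixed auxiliary function, but we add squares of moduli instead of functions. If $k$ is a reproducing kernel of $K_I$, then $I(|f|^2+|k|^2)$ belongs to $H^1$. Its inner factor is the only divisor we need to test, and its outer factor supplies all the estimates. No approximation or analytic continuation is involved. Section~\ref{secM} contains the whole proof for model spaces, and Section~\ref{secB} translates the result to de Branges spaces. Section~\ref{secO}, which is not needed for either, adds a similar description of TO.

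\ms\no Several ingredients have appeared before. That a non-negative $w$ with $Iw\in H^1$ is the squared modulus of a function from $K_I$ was observed by Dyakonov \cite{Dya}; Baranov, Bessonov and Kapustin applied this to sums of squares in \cite[Section 4]{BBK}. Multipliers of one model space onto another were studied by Crofoot \cite{Cro}, who showed that they are outer and unique up to a constant. The space $X(I,J)$ and the implication \eqref{eqX} below come from the work of Fricain, Hartmann and Ross \cite{FHR}, extended to Toeplitz kernels by C\^amara and Partington \cite{CP}. The proof of Lemma~\ref{lemprod} is the familiar product argument from Coburn's lemma. Whatever we use from these sources in our theorems is proved in the text. The new step is Lemma~\ref{lemloc}.

\section{Preliminaries}

\subsection{Hardy spaces}
We identify functions of bounded type in $\C_+$ with their boundary values. The class of such functions is denoted by $\NN$ and the Smirnov class by $\NN^+$. A function is outer iff it belongs to $\NN^+$ together with its reciprocal. We put $d\Pi=dx/(1+x^2)$ and
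$$H^p_\Pi=\NN^+\cap L^p_\Pi,\qquad p=1,2.$$
These are the Hardy spaces of the unit disk $\D$, moved to $\C_+$ by the Cayley transform. The following facts are standard, see \cite[Chapter II]{Garnett}.

\begin{itemize}
\item $\NN^+\cap L^2(\R)=H^2$.
\item A non-zero function from $H^1$ can be written as $\theta F^2$, with $\theta$ inner and $F\in H^2$ outer.
\item If both $u$ and $\bar u$ belong to $H^1_\Pi$, then $u$ is constant.
\end{itemize}

\subsection{Toeplitz kernels and model spaces}
We write $N[U]=\ker T_U$. Let $I$ and $\theta$ be inner. Since $L^2(\R)=H^2\oplus\overline{H^2}$,
\begin{equation}\label{eqN}
N[\bar I\theta]=\{G\in H^2\,|\ I\bar G\in\theta H^2\},\qquad
K_I=\{f\in H^2\,|\ I\bar f\in H^2\}.
\end{equation}
In particular, $G\in H^2$ lies in $N[\bar I\theta]$ iff $\theta G\in K_I$.

\ms\no For non-constant $I$ we normalize the reproducing kernel of $K_I$ at the point $i$ as
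$$k_I(z)=\frac1{1-|I(i)|}\cdot\frac{1-\overline{I(i)}I(z)}{z+i}.$$
It is an outer function from $K_I$ and
\begin{equation}\label{eqk}
|k_I(x)|\geq|x+i|^{-1}\quad\text{a.e. on }\R.
\end{equation}
If $I$ is a meromorphic inner function (MIF), i.e., extends meromorphically to $\C$, then all elements of $K_I$ continue analytically through $\R$.

\subsection{Toeplitz order and equivalence}

\begin{definition}[\cite{TO}]
The dominance set $\DD(I)$ consists of all inner $\theta$ with $N[\bar I\theta]\neq0$. We write $I\tleq J$ if $\DD(I)\subset\DD(J)$ and $I\tsim J$ if $\DD(I)=\DD(J)$.
\end{definition}

\ms\no The conditions $\DD(I)=\emptyset$ and $K_I=0$ both mean that $I$ is constant, and in that case there is nothing to prove. From now on $I$ and $J$ are non-constant.

\ms\no An argument of $I$ is any real measurable function $\arg I$ with $I=e^{i\arg I}$ a.e. on $\R$. Suppose that arguments of $I$ and $J$ are chosen so that $\phi(I,J)=\frac12(\arg I-\arg J)$ belongs to $L^1_\Pi$. Extending $\phi=\phi(I,J)$ to $\C_+$ by the Poisson integral and denoting its harmonic conjugate by $\ti\phi$, we obtain the analytic function
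$$h(I,J)=e^{\ti\phi-i\phi}.$$

\section{TE and model spaces}\label{secM}

\subsection{Multipliers and divisors}
We will look for multipliers in the linear space
$$X(I,J)=\{u\in H^2_\Pi\,|\ \bar IJ\bar u\in H^2_\Pi\}.$$
Note that
\begin{equation}\label{eqX}
u\in X(I,J),\quad f\in K_I,\quad uf\in L^2(\R)\quad\Longrightarrow\quad uf\in K_J,
\end{equation}
because both $uf$ and $J\overline{uf}=(\bar IJ\bar u)(I\bar f)$ lie in $\NN^+\cap L^2(\R)=H^2$.

\ms\no Our first lemma finds a multiplier for each individual function.

\begin{lemma}\label{lemloc}
Let $I\tleq J$. Then for every $f\in K_I$ there is a non-zero $u\in X(I,J)$ such that $uf\in K_J$.
\end{lemma}

\begin{proof}
Put $w=|f|^2+|k_I|^2$. By \eqref{eqN},
$$Iw=f\cdot I\bar f+k_I\cdot I\bar k_I\in H^1.$$
Factor $Iw=\theta F^2$, with $\theta$ inner and $F\in H^2$ outer. Then $w=F\bar F$, and cancelling $F$ we get
$$I\bar F=\theta F.$$
By \eqref{eqN} this shows that $\theta\in\DD(I)$. Hence $\theta\in\DD(J)$, i.e.,
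$$J\bar G=\theta G_1$$
for some non-zero $G,G_1\in H^2$. Put $u=G/F$. The quotient of the last two equations is $\bar IJ\bar u=G_1/F$. Since $F$ is outer and $|F|\geq|k_I|$, it follows from \eqref{eqk} that $G/F$ and $G_1/F$ belong to $H^2_\Pi$. Thus $u\in X(I,J)$. Finally, $|F|\geq|f|$ gives $|uf|\leq|G|$, and $uf\in K_J$ by \eqref{eqX}.
\end{proof}

\ms\no The second lemma will show that for equivalent functions this multiplier does not depend on $f$.

\begin{lemma}\label{lemprod}
If $u\in X(I,J)$ and $v\in X(J,I)$, then $uv$ is constant.
\end{lemma}

\begin{proof}
Both $uv$ and $\overline{uv}=(\bar IJ\bar u)(\bar JI\bar v)$ belong to $H^1_\Pi$.
\end{proof}

\ms\no It remains to record the easy direction.

\begin{lemma}\label{lemeasy}
If $uK_I\subset K_J$ for some analytic $u\not\equiv0$, then $I\tleq J$.
\end{lemma}

\begin{proof}
We have $u=(uk_I)/k_I\in\NN^+$. If $0\neq G\in N[\bar I\theta]$, then $\theta uG\in K_J$. Hence $uG\in\NN^+\cap L^2(\R)=H^2$ and $0\neq uG\in N[\bar J\theta]$.
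\end{proof}

\subsection{Description of TE}
We can now prove the theorem of \cite[Section 7.6]{TO}.

\begin{theorem}[Poltoratski]\label{thmM}
For inner functions $I$ and $J$ the following are equivalent:

\ms\no 1) $I\tsim J$;

\ms\no 2) $hK_I=K_J$ for some function $h$ analytic in $\C_+$;

\ms\no 3) for a suitable choice of the arguments, $\phi(I,J)\in L^1_\Pi$, the function $h(I,J)$ is outer, and multiplication by $h(I,J)$ is a bounded invertible operator $K_I\to K_J$.

\ms\no If $I$ and $J$ are MIFs, continuous branches of the arguments can be used in 3).
\end{theorem}

\begin{proof}
Clearly 3) implies 2). If 2) holds, then $h$ has no zeros, since $k_J$ has none. Lemma~\ref{lemeasy}, applied to $h$ and to $1/h$, gives 1).

\ms\no Let $I\tsim J$. By Lemma~\ref{lemloc} there are non-zero $h\in X(I,J)$ and $v\in X(J,I)$. By Lemma~\ref{lemprod} their product is a non-zero constant, so $1/h\in X(J,I)$. Applying Lemma~\ref{lemprod} again we see that
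$$X(I,J)=\C h,\qquad X(J,I)=\C h^{-1}.$$
Lemma~\ref{lemloc} now says that $hK_I\subset K_J$ and $h^{-1}K_J\subset K_I$, which is 2). Both multiplications are bounded by the closed graph theorem, and $h$ is outer because $h^{\pm1}\in H^2_\Pi$.

\ms\no To obtain 3) we only need to identify $h$. The function $\bar IJ\bar h$ also lies in $X(I,J)$, so it equals $ch$ with $|c|=1$. Replacing $h$ by $c^{1/2}h$, we have
\begin{equation}\label{eqh}
J/I=h/\bar h\quad\text{a.e. on }\R.
\end{equation}
Since $h$ is outer and $\big|\log|h|\big|\leq|h|+|h|^{-1}\in L^2_\Pi$, we have $\log h\in H^2_\Pi$. Write $\log h=\log|h|-i\phi$. Then $\phi\in L^2_\Pi$ and $\ti\phi=\log|h|$ up to an additive constant. By \eqref{eqh}, $\arg J+2\phi$ is an argument of $I$. For this choice $\phi(I,J)=\phi$, and $h(I,J)$ is a positive multiple of $h$.

\ms\no If $I$ and $J$ are MIFs, then $h=(hk_I)/k_I$ and $1/h=(k_J/h)/k_J$ continue analytically through $\R$, since $k_I$ and $k_J$ have no real zeros. Hence $\phi$ is continuous, and $\arg J+2\phi$ is continuous whenever $\arg J$ is. Other continuous branches can only change the sign of $h(I,J)$.
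\end{proof}

\section{TE and de Branges spaces}\label{secB}

\no For an entire function $E$ put $E^\#(z)=\overline{E(\bar z)}$. We call $E$ an Hermite--Biehler (HB) function if it has no real zeros and $|E^\#|<|E|$ in $\C_+$. Then $\theta_E=E^\#/E$ is a MIF, and every non-constant MIF arises in this way. The de Branges space $B(E)$ consists of the entire functions $F$ with $F/E,\,F^\#/E\in H^2$; equivalently, $B(E)=EK_{\theta_E}$, see \cite{dBr,MP}.

\ms\no We will use Krein's theorem \cite{Krein}: if $R$ is entire and $R,R^\#\in\NN$, then $R$ has finite exponential type. The next statement is the theorem of \cite[Section 7.5]{TO}. Equalities between de Branges spaces are understood as equalities of sets.

\begin{theorem}[Poltoratski]\label{thmB}
I) If $I\tsim J$ are MIFs and $E$ is an HB function with $\theta_E=I$, then there is an HB function $E_1$ such that $\theta_{E_1}=J$, $E/E_1\in\NN$ and $B(E_1)=B(E)$.

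\ms\no II) Let $E$ and $\ti E$ be HB functions with $E/\ti E\in\NN$. Then $\theta_E\tsim\theta_{\ti E}$ iff $B(E)=B(\ti E)$.
\end{theorem}

\begin{proof}
I) Take $h$ from the last proof and put $E_1=E/h$. This function is analytic and zero-free near the closed upper half-plane. By \eqref{eqh}, $\bar E_1=JE_1$ on $\R$, so $(JE_1)^\#$ continues $E_1$ to the lower half-plane. Thus $E_1$ is entire and $E_1^\#=JE_1$, i.e., $E_1$ is an HB function with $\theta_{E_1}=J$. Also, $E/E_1=h\in\NN$ and
$$B(E_1)=E_1K_J=E_1hK_I=EK_I=B(E).$$

\ms\no II) Put $I=\theta_E$ and $J=\theta_{\ti E}$. If $B(E)=B(\ti E)$, then $(E/\ti E)K_I=K_J$, and $I\tsim J$ by Theorem~\ref{thmM}.

\ms\no Conversely, let $I\tsim J$ and take $E_1$ from I). The function $R=\ti E/E_1$ is analytic and zero-free near the closed upper half-plane. It is real on $\R$ because $\theta_{\ti E}=\theta_{E_1}$. By reflection, $R=R^\#$ is an entire function without zeros. Since $R=h\ti E/E\in\NN$, Krein's theorem gives $R=\pm e^{az+b}$ with real $a$ and $b$. A non-zero function from $\NN$ satisfies $\log|R|\in L^1_\Pi$, so $a=0$. Hence $B(\ti E)=B(E_1)=B(E)$.
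\end{proof}

\section{TO and multipliers}\label{secO}

\no It is asked in \cite[Section 7.8]{TO} whether TO can be defined through inclusions of spaces, and an example given there shows that literal inclusion of de Branges spaces does not work. Lemma~\ref{lemloc} needs only the relation $I\tleq J$, and it yields a positive answer once a multiplier is allowed. We have not found this statement in the literature.

\ms\no We use Fan's minimax theorem \cite{Fan} in the following form. Let $U$ be a non-empty weakly compact convex subset of a Hilbert space and let $W$ be a convex set. If $\Phi:U\times W\to\R$ is convex and weakly lower semicontinuous in the first variable and affine in the second, then $\min_U\sup_W\Phi=\sup_W\min_U\Phi$.

\begin{theorem}\label{thmO}
$I\tleq J$ iff $uK_I\subset K_J$ for some outer function $u$.
\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{lemeasy}. Let $I\tleq J$. The space $X=X(I,J)$ is closed in $H^2_\Pi$, and by its definition it contains the outer factor of each of its non-zero elements. In view of \eqref{eqX}, it is enough to find a non-zero $u\in X$ with $uK_I\subset L^2(\R)$. Suppose that there is none.

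\ms\no Let $W$ be the convex hull of the functions $|f|^2$, where $f$ is a finite linear combination of reproducing kernels of $K_I$ and $\|f\|_2\leq1$. Each $w\in W$ satisfies $Iw\in H^1$ and $\|w\|_1\leq1$, and $(1+x^2)w$ is bounded. Therefore
$$\Phi(u,w)=\int_\R|u|^2w\,dx$$
is convex and continuous in $u\in X$, and hence weakly lower semicontinuous. The span of the kernels is dense in $K_I$, so our assumption and Fatou's lemma give $\sup_W\Phi(u,\cdot)=\infty$ for every non-zero $u\in X$.

\ms\no The sets
$$U_n=\{u\in X\,|\ u(i)=1,\ \|u\|_{L^2_\Pi}\leq n\}$$
are convex and weakly compact. By Lemma~\ref{lemloc}, $X$ contains an outer function, so they are non-empty for $n\geq n_0$. The minimax theorem provides $w_n\in W$ with $\Phi(\cdot,w_n)\geq4^n$ on $U_n$. Put $w=\sum_{n\geq n_0}2^{-n}w_n$. Then $0\neq Iw\in H^1$, and factoring $Iw=\theta F^2$ as before we obtain $F\in K_I$ with $|F|^2=w$.

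\ms\no By Lemma~\ref{lemloc} there is a non-zero $u\in X$ with $\int|u|^2w<\infty$. Passing to its outer factor and normalizing, we may assume that $u(i)=1$. But then $u\in U_n$, and so $\int|u|^2w\geq2^n$, for all large $n$. This is a contradiction.
\end{proof}

\section{Concluding remarks and further questions}

\no The multipliers in Theorems \ref{thmM} and \ref{thmO} are bounded as operators, but they need not be bounded as functions. An unbounded multiplier of one model space onto another is constructed in \cite[Section 6]{FHR}. It would be interesting to know which pairs $I\tleq J$ admit a multiplier from $H^\infty$.

\ms\no Section 6.1 of \cite{TO} records the question whether equivalent singular inner functions must be constant multiples of each other. A classical construction shows that they need not be. Let $0<|a|<1$ and let $I$ be a universal covering map of $\C_+$ onto $\D\setminus\{0,a\}$. It is well known that such a map is inner. Both $I$ and $J=(I-a)/(1-\bar aI)$ are zero-free, hence singular, and $J/I$ is not constant. On the other hand, $K_J=(1-\bar aI)^{-1}K_I$ by \cite{Cro}, so $I\tsim J$.

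\ms\no Finally, our arguments say nothing about metric criteria for TO and TE in terms of zeros or singular measures. Theorem~\ref{thmO} shows that for TO this problem, posed in \cite{TO}, coincides with the problem of deciding when two model spaces admit a non-zero multiplier.

\end{document}
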